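\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\nsupp}{nsupp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title{Determinantal Sieving in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinantal sieving (Eiben, Koana and Wahlstr\"om, TheoretiCS 2025) decides whether a polynomial has a multilinear monomial whose support is a basis of a given linear matroid of rank $k$. In characteristic~2 it takes $O^*(2^k)$ evaluations and polynomial space. Over other fields, the known algorithms need an arithmetic circuit and exponential space, and take time $O^*(4^k)$ for skew circuits and $O^*(2^{\omega k})$ for general circuits. We show that $2^k$ and $4^k$ are the two ends of a single bound. Let
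\[
 \beta_p=2+2\cos(\pi/p),
\]
so that $\beta_2=2$, $\beta_3=3$, $\beta_5<3.62$, and $\beta_p<4$ for every prime $p$. Over a field of characteristic $p$ we obtain:
\begin{itemize}
\item sieving with $O^*(p^k)$ evaluations and polynomial space, given only evaluation access, of which the theorem of Eiben et al.\ is the case $p=2$;
\item sieving in time $O^*(\beta_p^k)$ for skew circuits, improving on $O^*(4^k)$ for every odd $p$;
\item sieving in time $O^*((\beta_p+\eps)^k)$ for general circuits and any fixed $\eps>0$, improving on $O^*(2^{\omega k})$. This also holds in characteristic zero, with $\beta_\infty=4$.
\end{itemize}
Odd sieving extends with the same bounds. As an application, \textsc{3-Matroid Intersection} can be solved in time $O^*(\beta_p^k)$, and for ternary matroids in time $O^*(3^k)$ and polynomial space. We do not improve the bound $2^k$ in characteristic~2, or the bound $4^k$ for skew circuits in characteristic zero.
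\end{abstract}

\section{Introduction}\label{sec:intro}

Many algebraic FPT algorithms have two parts. The first is a polynomial that is easy to evaluate and whose monomials describe candidate solutions. The second is a \emph{sieve}, which cancels the monomials of the invalid candidates. The standard example is multilinear detection, which cancels the walks that repeat a vertex and so solves \textsc{$k$-Path} in time $O^*(2^k)$~\cite{Koutis08,Williams09,BHKK17}.

Eiben, Koana and Wahlstr\"om~\cite{EKW25} showed that a sieve can enforce a linear matroid constraint at the same cost. Let $P$ be a polynomial over a field $\F$ in the variables $X=\{x_1,\dots,x_n\}$, and let $A\in\F^{k\times n}$. A \emph{basis monomial} of $P$ is a monomial $\prod_{v\in S}x_v$ that has a non-zero coefficient in $P$, where $|S|=k$ and $A[\cdot,S]$ is non-singular.

\begin{theorem}[Eiben, Koana and Wahlstr\"om~\cite{EKW25}]\label{thm:ekw}
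The existence of a basis monomial can be tested by randomized algorithms with the following bounds, where $\omega$ is the matrix multiplication exponent.
\begin{enumerate}
\item In characteristic~2: $O(d2^k)$ evaluations of $P$ and polynomial space, where $d=\deg P$.
\item Over any field: time $O^*(4^k)$ if $P$ is given by a skew circuit, and time $O^*(2^{\omega k})$ if it is given by a general circuit, in both cases with space $O^*(4^k)$.
\end{enumerate}
\end{theorem}

The gap between the two parts comes from signs. A determinant changes sign when two columns are exchanged, whereas the variables of a monomial have no order. Outside characteristic~2 the known remedy is to weight each monomial by the \emph{square} of the determinant. This is computed in two copies of the exterior algebra, and the cost is squared as well.

The gap cannot always be avoided by changing the field. For instance, the frame matroids of signed graphs are ternary~\cite{Zaslavsky82}, but they include the non-Fano matroid, which has no representation in characteristic~2. In this paper, we narrow the gap in every odd characteristic.

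\subsection{Determinantal sieving}

Our first result extends part~1 of Theorem~\ref{thm:ekw} to every prime, and keeps both evaluation access and polynomial space. Throughout, random values are drawn from a finite set $\F_0\subseteq\F$, and no algorithm has false positives.

\begin{theorem}[Basis sieving]\label{thm:blackbox}
Let $\F$ have characteristic $p>0$, and let $P$ have degree at most $d<|\F_0|$. We can test whether $P$ has a basis monomial using $(d+1)p^k$ evaluations of $P$, $O^*(p^k)$ further operations and polynomial space. The failure probability is at most $k/|\F_0|$.
\end{theorem}

For $p=3$, this improves on part~2 of Theorem~\ref{thm:ekw} in time, in space and in the access to $P$ that it needs. For larger $p$ it trades time for space.

\subsubsection{Over general fields}

Our main result is that, given a circuit, the base of the exponent is below~4 for \emph{every} prime. We write $p=\infty$ for characteristic zero and put
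\[
 \beta_p=2+2\cos(\pi/p),\qquad \beta_\infty=4.
\]
The first values are $\beta_2=2$, $\beta_3=3$, $\beta_5\approx3.618$ and $\beta_7\approx3.802$.

\begin{theorem}[Sieving over circuits]\label{thm:main}
Let $\F$ be any field, of characteristic $p$, and let $P$ be given by an arithmetic circuit with $s$ gates. We can test whether $P$ has a basis monomial, with failure probability at most $k/|\F_0|$,
\begin{enumerate}
\item with $O(k^3s\beta_p^k)$ field operations, and in time and space $O^*(\beta_p^k)$, if the circuit is skew;
\item in time and space $(\beta_p+\eps)^k(ks)^{O(\log(1/\eps))}$ in general, for any $0<\eps\le1/2$.
\end{enumerate}
\end{theorem}

Like the earlier algorithm, we weight monomials by $\det^2$. We first write the computation of this weight in terms of two local operations, \emph{cups} and \emph{caps}, and show that its result depends only on a few relations between them. We then satisfy the same relations in a smaller space, spanned by walks on the path $1,2,\dots,p-1$. This is possible because $h\mapsto(-1)^hh$ is a nowhere-zero eigenvector of that path modulo $p$, with eigenvalue $-2$. The number of walks is governed by the largest \emph{real} eigenvalue of the path, which is $2\cos(\pi/p)$.

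Eiben et al.\ also give \emph{odd sieving} in characteristic~2, which looks for a basis among the variables of odd degree. For a monomial $m=\prod_vx_v^{m_v}$, let $\nsupp(m)$ be the set of $v$ such that $m_v\neq0$ in $\F$. This is the odd support when $p=2$, and the ordinary support when $p=\infty$.

\begin{theorem}[Sieving for spanning sets]\label{thm:span}
Let $P$ have degree at most $d$. Within the bounds of Theorem~\ref{thm:blackbox} or Theorem~\ref{thm:main}, we can test whether $P$ has a monomial $m$ such that $A[\cdot,\nsupp(m)]$ has rank $k$. The failure probability is at most $(d+k)/|\F_0|$.
\end{theorem}

Finally, for \emph{strongly monotone} circuits (defined in Section~\ref{sec:prel}), Eiben et al.\ obtain time $O^*(2^{\omega k/2})$ over any field. We remove the dependence on $\omega$ here too.

\begin{theorem}\label{thm:monotone}
For every fixed $\eps>0$ and over any field, a strongly monotone circuit can be tested for a basis monomial in time $O^*((2+\eps)^k)$, with failure probability at most $k/|\F_0|$.
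\end{theorem}

\subsubsection{Comparison to related work}

Squaring the determinant is the lift mapping of Brand, Dell and Husfeldt~\cite{BDH18}. Brand and Pratt~\cite{BP21} obtained the bounds $4^k$ and $2^{\omega k}$ by working with partial derivatives of the determinant, and gave faster sieves for special cases such as the uniform matroid. To our knowledge, Theorem~\ref{thm:ekw} remains the best result for arbitrary linear matroids. In characteristic~2, a recent account~\cite{KK26} still lists $O^*(2^k)$, and the speed-up of Bj\"orklund et al.~\cite{BKKN25} depends on an unproved bound on tensor rank. The recent bound $\omega\le9/4$ over $\mathbb C$~\cite{OpenAI26} brings $2^{\omega k}$ down to $4.76^k$. In characteristic zero, part~2 of Theorem~\ref{thm:main} gives unconditionally what $\omega=2$ would give, and in odd characteristic it gives more.

The algebraic ingredients are classical, and our contribution is to turn them into sieves. The identity behind Theorem~\ref{thm:blackbox} is due to Glynn~\cite{Glynn98}; see also~\cite{HGJ24} for short determinant formulas in positive characteristic. Cups and caps form the Temperley--Lieb calculus~\cite{TL71}, and writing a transposition in terms of them is Penrose's binor identity~\cite{Penrose71}. Their action on walks is the height model of statistical mechanics~\cite{ABF84,Pasquier87}. The truncation of heights at $p$ is known in modular representation theory through the Verlinde fusion rules~\cite{GM94,MP99}, which is what suggested the constant $\beta_p$. Related ranks modulo $p$ are studied by Curticapean, Lindzey and Nederlof~\cite{CLN18}, and, in terms of Dyck paths of bounded height, by Argunov~\cite{Argunov26}.

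Running a commutative circuit through a non-commutative automaton follows Arvind et al.~\cite{ACDM19}. Our treatment of general circuits is a form of depth reduction~\cite{Hyafil79,VSBR83} that stops at degree $\eps k$; a related splitting of monotone circuits is used in~\cite{KK26}. We prove everything that the sieves need from these sources.

\subsection{Applications}

In \textsc{$q$-Matroid Intersection} we are given $q$ matrices in $\F^{k\times n}$ and ask for a set of $k$ columns that is a basis in each of them. Outside characteristic~2, the best bound for odd $q$ was $O^*(2^{(q-1)k})$~\cite{EKW25}.

\begin{theorem}\label{thm:intersection}
Let $q\ge3$ be odd and let $\F$ have characteristic $p$. Then \textsc{$q$-Matroid Intersection} can be solved in randomized time $O^*((2^{q-3}\beta_p)^k)$. For $q=3$ and $p<\infty$, it can also be solved in randomized time $O^*(p^k)$ and polynomial space.
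\end{theorem}

We also obtain a polynomial-space algorithm for \textsc{Rank $k$ Connected Subgraph}. Table~\ref{tab:results} collects the bounds.

\begin{table}[t]
\centering
\caption{Bounds in odd characteristic $p$, up to polynomial factors. Results marked with $\dagger$ use polynomial space. The rows for general and strongly monotone circuits also hold in characteristic zero.}\label{tab:results}
\medskip
\begin{tabular}{lll}
\toprule
Problem & Existing~\cite{EKW25} & New\\
\midrule
Sieving, evaluation access & none & $p^k\;\dagger$\\
Sieving, skew circuits & $4^k$ & $\beta_p^k$\\
Sieving, general circuits & $2^{\omega k}$ & $(\beta_p+\eps)^k$\\
Sieving, strongly monotone circuits & $2^{\omega k/2}$ & $(2+\eps)^k$\\[.5ex]
\textsc{$q$-Matroid Intersection}, $q$ odd & $2^{(q-1)k}$ & $(2^{q-3}\beta_p)^k$\\
\textsc{3-Matroid Intersection}, $p=3$ & $4^k$ & $3^k\;\dagger$\\
\textsc{Rank $k$ Connected Subgraph}, $p=3$ & $2^{\omega k}$ & $3^k\;\dagger$\\
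\bottomrule
\end{tabular}
\end{table}

\paragraph{Structure of the paper.}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:sieving} proves Theorems~\ref{thm:blackbox}--\ref{thm:monotone}, and Section~\ref{sec:appl} contains the applications. Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prel}

For a monomial $m$, let $P(m)$ be its coefficient in $P$. For $S\subseteq[n]$ we write $x^S=\prod_{v\in S}x_v$ and $A_S=A[\cdot,S]$, with the columns in increasing order. For an integer $e\ge1$, define the \emph{sieve polynomial}
\begin{equation}\label{eq:phi}
 \Phi_e(r_1,\dots,r_n)=\sum_{S\subseteq[n],\ |S|=k}P(x^S)\,(\det A_S)^e\,r^S .
\end{equation}
It is non-zero if and only if $P$ has a basis monomial. By the Schwartz--Zippel lemma, it then vanishes at a uniformly random $r\in\F_0^n$ with probability at most $k/|\F_0|$. So to prove Theorems~\ref{thm:blackbox} and~\ref{thm:main}, it suffices to evaluate some $\Phi_e$ at a given point.

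\subsection{Circuits and automata}

Circuits have input gates (variables and constants), and sum and product gates with two inputs. A circuit is \emph{skew} if every product gate has an input gate among its inputs. Following~\cite{EKW25}, it is \emph{strongly monotone} if every gate computes a multilinear polynomial, the two inputs of a sum gate have no monomial in common, and at a product gate distinct pairs of monomials have distinct products.

If we designate a left and a right input at every product gate, a circuit computes a linear combination of \emph{words} over $X$. We recover $P$ by letting the letters commute. Such an ordered circuit can be evaluated in any associative algebra. It is \emph{left-skew} if every left input is an input gate. Every skew circuit can be ordered in this way.

An \emph{automaton} for a function $f$ on words consists of a vector space $\cH$, a vector $\sigma\in\cH$, a linear functional $\tau$ on $\cH$, and linear maps $Z_1,\dots,Z_n\colon\cH\to\cH$, such that
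\[
 \tau(Z_{v_1}\cdots Z_{v_\ell}\sigma)=f(x_{v_1}\cdots x_{v_\ell})\qquad\text{for all words.}
\]

\begin{lemma}\label{lem:automaton}
Suppose a left-skew circuit with $s$ gates computes $\sum_Wc_WW$, and let $r\in\F^n$. Given an automaton for $f$, we can compute $\sum_Wc_Wf(W)W(r)$ with $O(s)$ applications of the maps $Z_v$, $O(s)$ vector additions and scalings, and one application of $\tau$.
\end{lemma}
\begin{proof}
For each gate $g$ in topological order, compute the vector $g(r_1Z_1,\dots,r_nZ_n)\sigma$. At a product gate it is obtained from the vector of the right input by a scaling and at most one map $Z_v$. Apply $\tau$ at the output gate.
\end{proof}

\subsection{The exterior algebra}

Let $\Lambda$ be the exterior algebra over $\F$ with the $2k$ generators $\xi_{i,\alpha}$, where $i\in[k]$ and $\alpha\in\{1,2\}$. The generators anticommute and have square zero, and elements of even degree are central. We call $i$ a \emph{site}. Define
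\[
 E_{ii}=\xi_{i,1}\xi_{i,2},\qquad
 E_{ij}=\xi_{i,1}\xi_{j,2}-\xi_{i,2}\xi_{j,1}\quad(i<j),\qquad
 \Omega=E_{11}E_{22}\cdots E_{kk}.
\]
The \emph{lift}~\cite{BDH18} of column $v$ is
\begin{equation}\label{eq:lift}
 z_v=\Bigl(\sum_iA[i,v]\,\xi_{i,1}\Bigr)\Bigl(\sum_jA[j,v]\,\xi_{j,2}\Bigr)
 =\sum_{i\le j}A[i,v]A[j,v]\,E_{ij}.
\end{equation}
In a product of $k$ lifts, moving all first factors to the left costs the sign $(-1)^{\binom k2}$, and the same is true for $\Omega$. Hence
\begin{equation}\label{eq:square}
 z_{v_1}\cdots z_{v_k}=\bigl(\det A[\cdot,(v_1,\dots,v_k)]\bigr)^2\,\Omega .
\end{equation}
Products of any other length have $\Omega$-coefficient zero. The right side of~\eqref{eq:square} does not depend on the order of the columns, and it vanishes if a column is repeated. Therefore
\begin{equation}\label{eq:top}
 \Phi_2(r)\text{ is the coefficient of }\Omega\text{ in }P(r_1z_1,\dots,r_nz_n).
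\end{equation}

\subsection{Conventions}

A field operation takes unit time, and a field element takes unit space. The notation $O^*$ hides factors polynomial in $n$, $k$, $d$, $s$ and (for finite $p$) $\log p$. We assume $k\ge1$ and $s\ge\max(n,2)$. If $\F$ is too small to contain a suitable set $\F_0$, we work in an extension field, and we assume as in~\cite{EKW25} that $P$ can be evaluated there.

\section{Determinantal sieving}\label{sec:sieving}

\subsection{Over a field of characteristic $p$}

In this subsection $p$ is a prime. The sieve rests on the following identity. For $p=2$ it says that the permanent equals the determinant.

\begin{lemma}[Glynn~\cite{Glynn98}]\label{lem:glynn}
Let $B\in\F^{k\times k}$ and $\ell_j=\sum_iB[i,j]\,y_i$. The coefficient of $\prod_iy_i^{p-1}$ in $\prod_j\ell_j^{p-1}$ is $(\det B)^{p-1}$.
\end{lemma}
\begin{proof}
The coefficient can be read off in the ring $\F[y_1,\dots,y_k]/(y_1^p,\dots,y_k^p)$. In this ring every linear form $\ell$ has $\ell^p=0$, because taking $p$-th powers is additive. Thus
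\[
 \ell_j^{p-1}(\ell_{j'}+c\ell_j)^{p-1}=\ell_j^{p-1}\ell_{j'}^{p-1}\qquad(c\in\F),
\]
so the coefficient does not change when a multiple of one column of $B$ is added to another. Scaling a column by $c\neq0$ multiplies it by $c^{p-1}$. The function $(\det B)^{p-1}$ behaves in the same way. These operations reduce $B$ to the identity or to a matrix with a zero column, and in both cases the two quantities agree.
\end{proof}

\subsubsection{Sieving for bases}

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
Let $P_k$ be the homogeneous part of $P$ of degree $k$. Its value at a point $a$ is the coefficient of $\lambda^k$ in $P(\lambda a)$, so it can be interpolated from $d+1$ evaluations of $P$. Put $\ell_v(y)=\sum_iA[i,v]\,y_i$ and
\[
 Q(y)=P_k\bigl(r_1\ell_1(y)^{p-1},\dots,r_n\ell_n(y)^{p-1}\bigr).
\]
By Lemma~\ref{lem:glynn}, a monomial $m=x_{v_1}\cdots x_{v_k}$ of $P_k$ contributes
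\[
 P(m)\,r_{v_1}\cdots r_{v_k}\,\bigl(\det A[\cdot,(v_1,\dots,v_k)]\bigr)^{p-1}
\]
to the coefficient of $\prod_iy_i^{p-1}$ in $Q$. This is zero unless $m$ is multilinear, so the coefficient is $\Phi_{p-1}(r)$.

The sum $\sum_{y\in\F_p}y^j$ is $-1$ if $j$ is a positive multiple of $p-1$, and $0$ otherwise. Since $Q$ is homogeneous of degree $k(p-1)$, its only monomial in which all $k$ exponents are positive multiples of $p-1$ is $\prod_iy_i^{p-1}$. Hence
\[
 \Phi_{p-1}(r)=(-1)^k\sum_{y\in\F_p^k}Q(y).
\]
This sum takes $(d+1)p^k$ evaluations of $P$ and can be accumulated in polynomial space.
\end{proof}

\subsection{Over general fields}

Now $p$ is a prime or $\infty$. By~\eqref{eq:top}, we want the coefficient of $\Omega$ in an element of $\Lambda$. We will compute it without storing elements of $\Lambda$, which has dimension $4^k$.

\subsubsection{Cups and caps}

\begin{definition}\label{def:model}
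A \emph{model} consists of $\F$-vector spaces $H_0=\F,H_2,H_4,\dots$ and linear maps
\[
 U_b\colon H_m\to H_{m+2}\quad(1\le b\le m+1),\qquad
 D_c\colon H_m\to H_{m-2}\quad(1\le c\le m-1),
\]
called \emph{cups} and \emph{caps}, such that on every $H_m$, for all $1\le b,c\le m+1$,
\begin{equation}\label{eq:relations}
 D_cU_b=\begin{cases}
 -2\id & c=b,\\
 \id & |c-b|=1,\\
 U_{b-2}D_c & c\le b-2,\\
 U_bD_{c-2} & c\ge b+2.
 \end{cases}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:closed}
A composition of cups and caps that starts and ends in $H_0$ is multiplication by the same scalar in every model.
\end{lemma}
\begin{proof}
Consider the first cap that is applied. No cap acts on $H_0$, so a cup is applied immediately before it. By~\eqref{eq:relations}, we can either replace this pair by a scalar or move the cap one step earlier. The cap can never become the first map, so it eventually disappears. Repeating this removes all caps. What remains is a scalar times a composition of cups from $H_0$ to $H_0$, which must be empty. None of these steps depends on the model.
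\end{proof}

Our first model is the \emph{spin model}. Its spaces are $V_m=(\F^2)^{\otimes m}$. The cup $U_b$ inserts $e_1\otimes e_2-e_2\otimes e_1$ in positions $b,b+1$. The cap $D_c$ contracts positions $c,c+1$ with the bilinear form given by
\[
 \langle e_1,e_2\rangle=-1,\qquad\langle e_2,e_1\rangle=1,\qquad\langle e_1,e_1\rangle=\langle e_2,e_2\rangle=0 .
\]
The first case of~\eqref{eq:relations} holds because $\langle e_1,e_2\rangle-\langle e_2,e_1\rangle=-2$. The second holds because, for $a\in\F^2$,
\[
 \langle e_2,a\rangle e_1-\langle e_1,a\rangle e_2=a=\langle a,e_1\rangle e_2-\langle a,e_2\rangle e_1 .
\]
In the last two cases the maps act on disjoint positions. Checking the four basis tensors also shows that
\begin{equation}\label{eq:swap}
 R_b:=\id+U_bD_b
\end{equation}
exchanges positions $b$ and $b+1$.

We now express multiplication in $\Lambda$ in this model. For a list $L=(j_1,\dots,j_m)$ of sites, possibly with repetitions, define a linear map $\iota_L\colon V_m\to\Lambda$ by
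\[
 \iota_L(e_{\alpha_1}\otimes\dots\otimes e_{\alpha_m})=\xi_{j_1,\alpha_1}\cdots\xi_{j_m,\alpha_m}.
\]
An \emph{occupation vector} is a vector $\nu\in\{0,1,2\}^k$ with an even number $m(\nu)$ of ones. Let $L(\nu)$ list the sites with $\nu_i=1$ in increasing order, and for $\psi\in V_{m(\nu)}$ put
\[
 \iota_\nu(\psi)=\iota_{L(\nu)}(\psi)\prod_{i\colon\nu_i=2}E_{ii}.
\]
Every term of $\iota_\nu(\psi)$ has exactly $\nu_i$ generators at site $i$. In particular, $\iota_{(0,\dots,0)}(1)=1$ and $\iota_{(2,\dots,2)}(1)=\Omega$.

\begin{lemma}\label{lem:local}
Let $i\le j$, and let $\nu'$ be obtained from an occupation vector $\nu$ by adding $1$ at site $i$ and $1$ at site $j$. If $\nu'$ has an entry above~$2$, then $E_{ij}\,\iota_\nu(\psi)=0$. Otherwise
\[
 E_{ij}\,\iota_\nu(\psi)=\iota_{\nu'}(T_{ij,\nu}\psi)\qquad\text{for all }\psi\in V_{m(\nu)},
\]
where $T_{ij,\nu}$ is a formal expression that can be found in polynomial time. If $i=j$ it is the identity. If $i<j$ it is, up to sign, the cup $U_1$, followed by at most $2k$ maps $R_b$, followed by at most two caps.
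\end{lemma}
\begin{proof}
A product with three generators at one site is zero, which gives the first claim. If $i=j$ and $\nu'_i\le2$, then $\nu_i=0$ and the second claim is immediate. Let $i<j$. We use three rules.
\begin{enumerate}
\item[(a)] $E_{ij}\,\iota_L(\psi)=\iota_{(i,j,L)}(U_1\psi)$, by the definitions of $E_{ij}$ and $U_1$.
\item[(b)] If $L'$ is $L$ with entries $b,b+1$ exchanged, then $\iota_L(\psi)=-\iota_{L'}(R_b\psi)$, by anticommutativity.
\item[(c)] If entries $c,c+1$ of $L$ both equal $l$, and $L'$ is $L$ without them, then $\iota_L(\psi)=-E_{ll}\,\iota_{L'}(D_c\psi)$. This holds because $\xi_{l,\alpha}\xi_{l,\alpha'}=-\langle e_\alpha,e_{\alpha'}\rangle E_{ll}$ and $E_{ll}$ is central.
\end{enumerate}
Apply (a) to $L(\nu)$. Sort the list $(i,j,L(\nu))$ with at most $2k$ applications of (b). Only $i$ and $j$ can occur twice in it, and we remove such pairs with (c). The final list is $L(\nu')$, and the new factors $E_{ll}$ are those of the sites whose occupation has risen to~$2$.
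\end{proof}

\subsubsection{The height model}

Our second model depends on the characteristic. A \emph{height} is an integer $h$ with $1\le h<p$. Its \emph{weight} is
\[
 w(h)=(-1)^hh\in\F,
\]
which is non-zero. Let $H_m$ have as a basis the walks $\mathbf h=(h_0,\dots,h_m)$ through heights with $h_0=h_m=1$ and $|h_l-h_{l-1}|=1$ for all $l$. A cup inserts two steps that leave a height and return to it, and a cap deletes two such steps:
\begin{align*}
 U_b\mathbf h&=\sum_{h'}w(h')\,(h_0,\dots,h_{b-1},h',h_{b-1},h_b,\dots,h_m),\\
 D_c\mathbf h&=\begin{cases}
 w(h_{c-1})^{-1}\,(h_0,\dots,h_{c-1},h_{c+2},\dots,h_m)&\text{if }h_{c-1}=h_{c+1},\\
 0&\text{otherwise.}
 \end{cases}
\end{align*}
The sum ranges over the heights $h'$ with $|h'-h_{b-1}|=1$.

\begin{lemma}\label{lem:height}
These spaces and maps form a model, and $\dim H_m\le\rho^m$, where $\rho=\beta_p-2$ (and $0^0=1$).
\end{lemma}
\begin{proof}
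The space $H_0$ is spanned by the single walk $(1)$, so we identify it with $\F$. We check~\eqref{eq:relations} on a walk $\mathbf h$, and write $h=h_{b-1}$.

If $c=b$, the result is $\mathbf h$ times $\sum_{h'}w(h')/w(h)$. The integers $h\pm1$ are heights unless they equal $0$ or $p$, and at those two values the formula for $w$ gives zero in $\F$. So in every case
\[
 \sum_{h'}w(h')=(-1)^{h+1}\bigl((h-1)+(h+1)\bigr)=-2w(h).
\]

If $c=b+1$, the cap acts on the triple $(h',h,h_b)$. Only the term with $h'=h_b$ survives. It gives $\mathbf h$, with coefficient $w(h_b)/w(h_b)=1$. If $c=b-1$, the cap acts on $(h_{b-2},h,h')$, and the term with $h'=h_{b-2}$ gives $\mathbf h$ in the same way.

If $|c-b|\ge2$, the cap tests and deletes two steps of the original walk, and the cup does not insert its steps between them. Neither operation changes the heights of the steps that remain. So the two can be performed in either order, with the shift of positions stated in~\eqref{eq:relations}.

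For finite $p$, we have $\dim H_m=J^m[1,1]$, where $J$ is the real adjacency matrix of the path on $p-1$ vertices. It is symmetric with eigenvalues $2\cos(\pi l/p)$ for $1\le l\le p-1$, so $J^m[1,1]\le\rho^m$. For $p=\infty$ there are at most $2^m$ walks.
\end{proof}

Replacing the spin model by the height model gives a small automaton for $\det^2$.

\begin{lemma}\label{lem:small}
Let $f(x_{v_1}\cdots x_{v_\ell})$ be the coefficient of $\Omega$ in $z_{v_1}\cdots z_{v_\ell}$. Then $f$ has an automaton of dimension at most $\beta_p^k$, in which each $Z_v$ can be applied with $O(k^3\beta_p^k)$ field operations and in time $O^*(\beta_p^k)$.
\end{lemma}
\begin{proof}
Let $\cH=\bigoplus_\nu H_{m(\nu)}$, with one \emph{block} for each occupation vector. There are $\binom km2^{k-m}$ vectors in $\{0,1,2\}^k$ with $m$ ones, so
\begin{equation}\label{eq:dim}
 \dim\cH\le\sum_\nu\rho^{m(\nu)}\le\sum_{m=0}^k\binom km2^{k-m}\rho^m=(2+\rho)^k=\beta_p^k .
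\end{equation}
Let $\sigma$ be the element $1\in H_0$ in block $(0,\dots,0)$, and let $\tau$ read the coordinate of block $(2,\dots,2)$. Define $\hat E_{ij}\colon\cH\to\cH$ block by block, following Lemma~\ref{lem:local}. It is zero on block $\nu$ if $\nu'$ has an entry above~2. Otherwise it maps block $\nu$ to block $\nu'$ by the expression $T_{ij,\nu}$, read in the height model, with $R_b$ defined by~\eqref{eq:swap}. Finally, put
\[
 Z_v=\sum_{i\le j}A[i,v]A[j,v]\,\hat E_{ij}.
\]

For correctness, by~\eqref{eq:lift} and linearity it suffices to show that
\[
 \tau(\hat E_{i_1j_1}\cdots\hat E_{i_\ell j_\ell}\sigma)\quad\text{is the coefficient of $\Omega$ in}\quad E_{i_1j_1}\cdots E_{i_\ell j_\ell}.
\]
The sequence of occupation vectors visited depends only on the pairs of sites. If some entry exceeds~2, or if the last vector is not $(2,\dots,2)$, then both quantities are zero. Otherwise both are the value of the same composition of expressions $T_{ij,\nu}$ from $H_0$ to $H_0$. The first is its value in the height model, by definition. The second is its value in the spin model, by Lemma~\ref{lem:local}. Expanding each $R_b$ turns the composition into a linear combination of compositions of cups and caps, so the two values agree by Lemma~\ref{lem:closed}.

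For the running time, first let $p\neq2$, so that $1\le\rho\le2$. Applying $T_{ij,\nu}$ takes $O(k)$ cups, caps and vector additions. They involve only spaces $H_{m'}$ with $m'\le m(\nu)+2$, which have dimension at most $4\rho^{m(\nu)}$. A cup or cap sends each basis walk to at most two basis walks. Thus one block costs $O(k\rho^{m(\nu)})$ field operations. Summing over the blocks as in~\eqref{eq:dim}, and over the $O(k^2)$ pairs $i\le j$, gives $O(k^3\beta_p^k)$. The walks can be listed and sorted in advance, so indexing adds a factor polynomial in $k$.

If $p=2$, then $H_m=0$ for all $m>0$. Only the $2^k$ blocks with $\nu\in\{0,2\}^k$ and the maps $\hat E_{ii}$ remain, and the bound is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Order the circuit so that it is left-skew, and apply Lemma~\ref{lem:automaton} to the automaton of Lemma~\ref{lem:small}. The result is the coefficient of $\Omega$ in $P(r_1z_1,\dots,r_nz_n)$. By~\eqref{eq:top}, this is $\Phi_2(r)$.
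\end{proof}

\subsubsection{General circuits}

We reduce general circuits to left-skew circuits. First we homogenise. Given a circuit $C$ with $s$ gates, replace each gate $g$ by gates $g^{(0)},\dots,g^{(k)}$ for its homogeneous parts, using
\[
 (g_1+g_2)^{(j)}=g_1^{(j)}+g_2^{(j)},\qquad(g_1g_2)^{(j)}=\sum_ig_1^{(i)}g_2^{(j-i)},
\]
and omitting parts that are syntactically zero. In every product, put a factor of smallest degree on the left. This gives an ordered circuit $C_k$ for $P_k$ with $s'=O(k^2s)$ gates. Each of its gates has a degree $j\le k$ and computes a linear combination of words of length $j$.

\begin{lemma}\label{lem:skewing}
Let $\zeta_1,\dots,\zeta_n\in\Lambda$ have degree at most~$2$, and let $t\ge2$ be an integer. In time $2^{O((k/t)\log t)}(ks)^{O(\log t)}$ we can construct a left-skew circuit $C'$ such that $C'(\zeta)=C_k(\zeta)$ in $\Lambda$.
\end{lemma}
\begin{proof}
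By the \emph{value} of a word or gate we mean its value at $\zeta$. Let $\delta=\lceil k/t\rceil$, and call a gate of $C_k$ \emph{low} if its degree is at most $\delta$. Words of length at most $\delta$ have values of degree at most $2\delta$. These lie in a subspace of $\Lambda$ of dimension
\[
 N=\sum_{j\le2\delta}\binom{2k}{j}\le(\mathrm ek/\delta)^{2\delta}\le(\mathrm et)^{2k/t+2}.
\]

\emph{Low gates.} For $j=0,\dots,\delta$ we find a set $B_j$ of words of length $j$ whose values form a basis for the span of the values of all words of length $j$. The set $B_0$ consists of the empty word. The values of the words $x_vW$ with $W\in B_{j-1}$ span the space for length $j$, and we select $B_j$ among them by Gaussian elimination. We then compute the value of every low gate directly in $\Lambda$, and write it as a linear combination of the values of the at most $N$ words in the appropriate $B_j$. All of this takes time polynomial in $N$, $k$ and $s$.

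\emph{The recursion.} We build $C'$ with a procedure $\textsc{Build}(D,u)$, where $u$ is a gate already in $C'$. For every gate $g$ of $C_k$ of degree at most $D$, in topological order, it adds a gate $[g]$ with value $g(\zeta)\,u(\zeta)$.
\begin{itemize}
\item If $g$ is low, multiply $u$ on the left by each word in the expansion of $g$, one letter at a time, and form the linear combination. This takes $O(\delta N)$ gates. Input gates are covered by this case.
\item Otherwise, if $g=g_1+g_2$, let $[g]=[g_1]+[g_2]$.
\item Otherwise $g=g_1g_2$, where $\deg g_1\le\deg g_2$ and hence $\deg g_1\le\lfloor D/2\rfloor$. Call $\textsc{Build}(\lfloor D/2\rfloor,[g_2])$, and let $[g]$ be the gate that this call creates for $g_1$. Its value is $g_1(\zeta)g_2(\zeta)u(\zeta)$, as required.
\end{itemize}
Every product gate created is left-skew. We obtain $C'$ by calling $\textsc{Build}(k,1)$ and taking the gate created for the output of $C_k$.

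Each call adds $O(s'\delta N)$ gates itself and makes at most $s'$ recursive calls. A call with $D\le\delta$ makes none, so the recursion has depth at most $\lceil\log_2t\rceil$. In total there are $O(\delta N)\,(s')^{O(\log t)}$ gates, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Given $r$, apply Lemma~\ref{lem:skewing} with $\zeta_v=r_vz_v$. By~\eqref{eq:top}, the coefficient of $\Omega$ in $C'(\zeta)=C_k(\zeta)$ is $\Phi_2(r)$. Since $C'$ is left-skew, Lemmas~\ref{lem:automaton} and~\ref{lem:small} compute this coefficient in total time
\[
 \beta_p^k\cdot2^{O((k/t)\log t)}(ks)^{O(\log t)}.
\]
For a suitable $t=O(\eps^{-2})$, the middle factor is at most $(1+\eps/4)^k$. As $\beta_p\le4$, we have $\beta_p(1+\eps/4)\le\beta_p+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Let $C$ be strongly monotone. We claim that each gate $g^{(j)}$ of $C_k$ computes a sum with exactly one word for each degree-$j$ monomial $m$ of $g$. This word is an ordering of the variables of $m$, and it has the same coefficient as $m$. The claim follows by induction: at a sum gate each monomial comes from only one input, and at a product gate from only one pair of monomials.

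Put $\zeta_v=r_v\sum_iA[i,v]\,\xi_{i,1}$. By the claim, the coefficient of $\xi_{1,1}\cdots\xi_{k,1}$ in $C_k(\zeta)$ is
\[
 \sum_{|S|=k}\pm P(x^S)\det A_S\;r^S,
\]
with signs that do not depend on $r$. As a polynomial in $r$, this is non-zero exactly when $P$ has a basis monomial. Construct $C'$ by Lemma~\ref{lem:skewing} and evaluate it in the subalgebra generated by the $\xi_{i,1}$. This subalgebra has dimension $2^k$, and a left multiplication by $\zeta_v$ costs $O(k2^k)$ operations. Choose $t$ as above.
\end{proof}

\subsection{Sieving for spanning sets}

We use the substitution that underlies odd sieving in~\cite{EKW25}.

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Choose $u\in\F_0^n$ at random and let
\[
 P^*(X)=P\bigl(u_1(1+x_1),\dots,u_n(1+x_n)\bigr).
\]
This polynomial has degree at most $d$, and an evaluation of it is one evaluation of $P$. A circuit for $P$ gives a circuit for $P^*$ that is larger by a constant factor. Skewness is preserved, since a product $x_v\cdot g$ becomes $u_v\cdot(g+x_v\cdot g)$.

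By the binomial theorem, the coefficient of $x^S$ in $P^*$ is $\sum_mP(m)\,u^m\prod_{v\in S}m_v$, where $u^m=\prod_vu_v^{m_v}$. So the sieve polynomial of $P^*$ is
\[
 \sum_{|S|=k}\sum_mP(m)\,(\det A_S)^e\Bigl(\prod_{v\in S}m_v\Bigr)u^mr^S .
\]
Distinct pairs $(S,m)$ give distinct monomials in $u$ and $r$. The coefficient of such a monomial is non-zero if and only if $m$ occurs in $P$, $S\subseteq\nsupp(m)$, and $A_S$ is non-singular. The total degree in $u$ and $r$ is at most $d+k$, and the Schwartz--Zippel lemma completes the proof.
\end{proof}

\section{Matroid intersection and subgraph problems}\label{sec:appl}

We use the enumerating polynomials of~\cite{EKW25} and change only the sieve.

\subsection{$q$-Matroid Intersection}

\begin{proof}[Proof of Theorem~\ref{thm:intersection}]
Let the matrices be $A^1,\dots,A^q$. By the Cauchy--Binet formula,
\[
 P(X)=\det\bigl(A^1\diag(x_1,\dots,x_n)(A^2)^T\bigr)=\sum_{|S|=k}\det A^1_S\,\det A^2_S\;x^S .
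\]
For $q=3$, the common bases correspond to the basis monomials of $P$ with respect to $A^3$. The polynomial-space claim therefore follows from Theorem~\ref{thm:blackbox}.

The determinant has skew circuits of polynomial size over every field~\cite{MV97}. The entries of our matrix are linear forms, so $P$ has such a circuit too. For $l\ge4$, left multiplication by the columns of $A^l$ in an exterior algebra with $k$ generators gives an automaton of dimension $2^k$. It maps $x_{v_1}\cdots x_{v_k}$ to $\det A^l[\cdot,(v_1,\dots,v_k)]$, and maps words of other lengths to zero.

Take the tensor product of these $q-3$ automata with the automaton of Lemma~\ref{lem:small} for $A^3$. It has dimension at most $(2^{q-3}\beta_p)^k$ and computes the product of their functions. Its maps can be applied one tensor factor at a time, in time $O^*((2^{q-3}\beta_p)^k)$. Since $q-3$ is even, the value of a word does not depend on the order of its letters. Hence Lemma~\ref{lem:automaton} evaluates
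\[
 \sum_{|S|=k}\det A^1_S\,\det A^2_S\,(\det A^3_S)^2\prod_{l=4}^q\det A^l_S\;r^S .
\]
This polynomial in $r$ is non-zero if and only if there is a common basis. We evaluate it at a random point.
\end{proof}

\subsection{Rank $k$ Connected Subgraph}

In this problem we are given a graph $G=(V,E)$, a matrix $A\in\F^{k\times V}$ and an integer $t$. We ask for a connected set of at most $t$ vertices whose columns have rank $k$.

\begin{corollary}
In characteristic $p<\infty$, \textsc{Rank $k$ Connected Subgraph} can be solved in randomized time $O^*(p^k)$ and polynomial space.
\end{corollary}
\begin{proof}
The branching walk polynomial $P_\ell(X,Y)$, where $X=\{x_v\mid v\in V\}$ and $Y$ is a set of auxiliary variables, has the following properties (see~\cite{BKK16} and~\cite[Section~7.1]{EKW25}). It has degree $O(\ell)$ and can be evaluated in polynomial time. The $X$-support of each of its monomials is a connected set of at most $\ell$ vertices. Every connected set of exactly $\ell$ vertices is the $X$-support of a monomial that is multilinear in $X$ and has coefficient~$1$.

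Give the variables in $Y$ the zero column, and apply Theorem~\ref{thm:span} to $P_\ell$ for each $\ell\le\min(t,|V|)$. A monomial that passes the test gives a solution, by the second property. A solution gives a monomial that passes, by the third.
\end{proof}

\section{Conclusions}\label{sec:conc}

Determinantal sieving with evaluation access and polynomial space, including odd sieving, is available in every positive characteristic. For circuits, the base of the exponent is at most $2+2\cos(\pi/p)$, up to an arbitrarily small $\eps$ when the circuit is not skew. This equals the known bounds at $p=2$ and for skew circuits at $p=\infty$, and it improves on them for every odd prime.

\subsection{Open questions}

We have proved no lower bounds, so the first question is whether the dependence on $p$ is necessary. Can every field be handled in time $O^*(2^k)$, or does every sieve that evaluates $P$ in a commutative algebra need dimension about $\beta_p^k$? Even $O^*((4-\eps)^k)$ for \textsc{3-Matroid Intersection} over $\mathbb Q$ is open.

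Second, our two sieves have the same base only for $p\le3$. Is there a constant $c$ such that $O^*(c^k)$ evaluations suffice over every field?

Finally, it remains open whether circuits in characteristic~2 can be sieved in time $O^*((2-\eps)^k)$ without an assumption such as the one in~\cite{BKKN25}.

\begin{thebibliography}{99}
\small
\bibitem{ABF84} G. E. Andrews, R. J. Baxter and P. J. Forrester. Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities. \emph{J. Stat. Phys.} 35, 1984.
\bibitem{Argunov26} I. Argunov. Special Smith forms of the meander and chromatic-join matrices. arXiv:2611.35291, 2026.
\bibitem{ACDM19} V. Arvind, A. Chatterjee, R. Datta and P. Mukhopadhyay. Fast exact algorithms using Hadamard product of polynomials. \emph{FSTTCS}, 2019.
\bibitem{BHKK17} A. Bj\"orklund, T. Husfeldt, P. Kaski and M. Koivisto. Narrow sieves for parameterized paths and packings. \emph{J. Comput. Syst. Sci.} 87, 2017.
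\bibitem{BKKN25} A. Bj\"orklund, P. Kaski, T. Koana and J. Nederlof. Kronecker scaling of tensors with applications to arithmetic circuits and algorithms. arXiv:2504.05772, 2025.
\bibitem{BKK16} A. Bj\"orklund, P. Kaski and \L. Kowalik. Constrained multilinear detection and generalized graph motifs. \emph{Algorithmica} 74, 2016.
\bibitem{BDH18} C. Brand, H. Dell and T. Husfeldt. Extensor-coding. \emph{STOC}, 2018.
\bibitem{BP21} C. Brand and K. Pratt. Parameterized applications of symbolic differentiation of (totally) multilinear polynomials. \emph{ICALP}, 2021. See also arXiv:2005.05143.
\bibitem{CLN18} R. Curticapean, N. Lindzey and J. Nederlof. A tight lower bound for counting Hamiltonian cycles via matrix rank. \emph{SODA}, 2018.
\bibitem{EKW25} E. Eiben, T. Koana and M. Wahlstr\"om. Determinantal sieving. \emph{TheoretiCS}, Article 21, 2025. arXiv:2304.02091.
\bibitem{GM94} G. Georgiev and O. Mathieu. Fusion rings for modular representations of Chevalley groups. \emph{Contemp. Math.} 175, 1994.
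\bibitem{Glynn98} D. G. Glynn. The modular counterparts of Cayley's hyperdeterminants. \emph{Bull. Austral. Math. Soc.} 57, 1998.
\bibitem{HGJ24} R. Houston, A. P. Goucher and N. Johnston. A new formula for the determinant and bounds on its tensor and Waring ranks. \emph{Combin. Probab. Comput.} 33, 2024.
\bibitem{Hyafil79} L. Hyafil. On the parallel evaluation of multivariate polynomials. \emph{SIAM J. Comput.} 8, 1979.
\bibitem{KK26} T. Koana and S. Kumabe. On problems exactly as hard as FPT = W[1]. arXiv:2612.10657, 2026.
\bibitem{Koutis08} I. Koutis. Faster algebraic algorithms for path and packing problems. \emph{ICALP}, 2008.
\bibitem{MV97} M. Mahajan and V. Vinay. Determinant: combinatorics, algorithms, and complexity. \emph{Chicago J. Theor. Comput. Sci.}, 1997.
\bibitem{MP99} O. Mathieu and G. Papadopoulo. A character formula for a family of simple modular representations of $GL_n$. \emph{Comment. Math. Helv.} 74, 1999.
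\bibitem{OpenAI26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{https://github.com/openai/math}, October 2026.
\bibitem{Pasquier87} V. Pasquier. Two-dimensional critical systems labelled by Dynkin diagrams. \emph{Nucl. Phys. B} 285, 1987.
\bibitem{Penrose71} R. Penrose. Applications of negative dimensional tensors. In \emph{Combinatorial Mathematics and its Applications}, Academic Press, 1971.
\bibitem{TL71} H. N. V. Temperley and E. H. Lieb. Relations between the `percolation' and `colouring' problem and other graph-theoretical problems associated with regular planar lattices. \emph{Proc. Roy. Soc. London A} 322, 1971.
\bibitem{VSBR83} L. G. Valiant, S. Skyum, S. Berkowitz and C. Rackoff. Fast parallel computation of polynomials using few processors. \emph{SIAM J. Comput.} 12, 1983.
\bibitem{Williams09} R. Williams. Finding paths of length $k$ in $O^*(2^k)$ time. \emph{Inf. Process. Lett.} 109, 2009.
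\bibitem{Zaslavsky82} T. Zaslavsky. Signed graphs. \emph{Discrete Appl. Math.} 4, 1982.
\end{thebibliography}

\end{document}
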